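# The least number of maximally tangent trajectories of a traversing vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpert and Katz bounded the number of maximum-multiplicity trajectories of a traversally generic vector field from below by an unspecified multiple of a simplicial norm, under an amenability hypothesis. We determine the least number of such trajectories exactly, on every compact connected oriented manifold with boundary of dimension at least five. It is an integral ℓ¹-norm of the fundamental class, and no amenability is needed. We also prove that the best constant in the Alpert–Katz inequality is 1/2 in every dimension.

## 1. Introduction

Let $X$ be a smooth compact oriented manifold with boundary, of dimension $d=n+1\ge2$. A nowhere zero vector field $v$ is *traversing* if every trajectory is a closed segment or a point. We shorten "traversally generic" to *generic*; the definition is recalled in §2.

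A trajectory $\gamma$ of a generic field meets $\partial X$ with successive multiplicities $(m_1,\dots,m_p)$, called its *pattern*. Its reduced multiplicity $m'(\gamma)=\sum(m_i-1)$ is at most $n$. We call $\gamma$ *maximal* if $m'(\gamma)=n$. Put

- $\tau(v)$ = the number of maximal trajectories;
- $\sigma(v)$ = the number of maximal trajectories with the *simple* pattern $(1,2,\dots,2,1)$.

Thus $\sigma(v)\le\tau(v)$. We write $\|\cdot\|$ for Gromov's simplicial seminorm and $DX$ for the double of $X$.

### Previous results

Alpert and Katz [AK, Theorem 2] proved the following. Let $Z$ be aspherical and let $\alpha:DX\to Z$ send the fundamental group of each component of $\partial X$ to an amenable group. Then
$$\tau(v)\ge \mathrm{const}(n)\,\|\alpha_*[DX]\|. \tag{1}$$
They asked how large the constant can be, and whether it can be $1$.

Katz had earlier treated hyperbolic 3-manifolds with balls removed, with an explicit constant [K1, Theorem 7.5]. For surfaces he proved the sharp bound $\sigma(v)\ge-2\chi(X)$ [K4], which gives the constant $1/2$ when $d=2$. In [K3] he extended (1) to strata of other dimensions, again with unspecified constants, and introduced minima over $v$ of such counts as invariants of the smooth structure of $X$.

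There are related lower bounds for broken Morse trajectories [Al, CS] and for vertices of simple spines [Ma]. The recent preprint [CCM] concerns boundedly acyclic covers and colorings and cites [AK]; I have not been able to consult its text. I know of no earlier exact formula for $\min_v\tau(v)$ in high dimensions, and of no determination of the best constant in (1) for $d\geq 3$.

### Results

Suppose $X$ is connected and $\partial X\neq\emptyset$. Let $G=\pi_1X$, and let $B$ be the $G$-set of boundary components of the universal cover $\widetilde X$.

Let $C_k(B)$ be the free abelian group on the $G$-orbits of tuples $(b_0,\dots,b_k)\in B^{k+1}$, with the simplicial differential. A tuple is *degenerate* if two adjacent entries are equal. Let $\overline C_*(B)$ be the quotient by the degenerate tuples.

Triangulate $X$ and order the vertices. Label the vertices of $\widetilde X$ equivariantly by elements of $B$, giving each boundary vertex its own component as label. The fundamental cycle then defines a class
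$$[X]_B\in H_d(\overline C_*(B)),$$
which is independent of the choices (§3).

We also use the *tangency complex* $T_*(B)$. Its generators are the orbits of tuples $(b_0,\dots,b_k)$, $k\ge1$, divided into $p$ consecutive blocks, each block being constant. Such a generator has degree $2k+1-p$. The differential is a signed sum over all ways of cutting a block in two or deleting a block of length one. In §3 we fix the signs and show that $H_d(T_*(B))=H_d(\overline C_*(B))$.

For an integral chain $\zeta$, let $|\zeta|$ be the sum of the absolute values of its coefficients. Define
$$\theta(X)=\min\{|\zeta|:\zeta\in T_d(B)\text{ is a cycle representing }[X]_B\},$$
$$\nu(X)=\min\{|\zeta|:\zeta\in \overline C_d(B)\text{ is a cycle representing }[X]_B\}.$$

**Theorem A (exact formula).** *Let $X$ be a compact connected oriented $d$-manifold with nonempty boundary, $d\ge2$. Every generic $v$ satisfies $\tau(v)\ge\theta(X)$ and $\sigma(v)\ge\nu(X)$. If $d\ge5$, then*
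$$\min_v\tau(v)=\theta(X),\qquad \min_v\sigma(v)=\nu(X).$$

**Theorem B (the best constant).** *Let $X$ be a compact oriented $d$-manifold, $d\ge2$, with a generic field $v$.*

1. *Let $Z$ be a connected CW complex, and let $\alpha:DX\to Z$ send the fundamental group of each component of $\partial X$ to an amenable group. Then*
$$\tau(v)\ge\sigma(v)\ge\tfrac12\|\alpha_*[DX]\|.$$
2. *In every dimension $d\geq 2$, inequality (1) is false for every constant larger than $1/2$.*
3. *Suppose $X=M\setminus\operatorname{int}U$, where $M$ is closed, connected and oriented, and $U$ is a compact codimension-zero submanifold whose components have amenable image in $\pi_1M$. Then $\sigma(v)\ge\|M\|$.*

Part 3 gives the hyperbolic theorem [AK, Theorem 1] with the explicit bound $\operatorname{Vol}(M)/v_d$, where $v_d$ is the volume of the regular ideal simplex.

**Corollary C.** *Let $X$ be as in Theorem A, with $d\ge5$.*

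1. *$X$ carries a generic field with no maximal trajectory if and only if $[X]_B=0$.*
2. *The numbers $\min\tau$ and $\min\sigma$ do not increase under maps $(X,\partial X)\to(X',\partial X')$ of degree $\pm1$. In particular they are homotopy invariants of the pair.*
3. *Let $X$ be a closed manifold $M$ minus an open ball. Then $\min\tau=0$ if and only if $[M]$ maps to zero in $H_d(\pi_1M;\mathbb Z)$. If $M$ is aspherical, then $\sigma(v)$ is at least every Betti number of $M$, over every field.*

For example, a punctured $d$-torus requires at least $\binom d{\lfloor d/2\rfloor}$ maximal trajectories, although (1) gives nothing for it. I do not claim the equalities of Theorem A for $d\le4$.

### Method and sources

The maximal trajectories, labelled by the boundary components they touch, form a cycle in $T_d(B)$ that represents $[X]_B$. This gives the lower bounds. Conversely, cutting and pasting flows can add any boundary to this cycle and can cancel opposite terms. These operations change the manifold. For $d\ge5$ we restore the manifold without creating maximal trajectories.

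The class $[X]_B$ is in the spirit of the ideal simplicial volume of Frigerio and Moraschini [FM]. The complex $T_*$ is a labelled relative of Vassiliev's complexes of singularities and of the complexes of root patterns in [KSW]. The cancellation scheme is modelled on Hopf's realization of the degree of a map. Lemma 8 is an analogue for flows of Martelli's estimates for drilling and handle addition on spines [Ma].

## 2. Local structure

Let $Y$ be a compact oriented manifold of dimension $d=n+1$ with a traversing field $v$. Extend both slightly beyond the boundary. Write $Y=\{z\ge0\}$, with $0$ a regular value of $z$.

The multiplicity $m(a)$ of $a\in\partial Y$ is the order of vanishing of $z$ along the orbit through $a$. In these terms the definition of [K2, AK] reads as follows. The field is *generic* if all multiplicities are finite and, for each trajectory $\gamma$, the covectors
$$d(v^lz)(a),\qquad a\in\gamma\cap\partial Y,\quad 0\le l\le m(a)-2, \tag{2}$$
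are linearly independent on the normal space of $\gamma$. Normal spaces at different points of $\gamma$ are identified by the flow. The condition is unaffected by multiplying $v$ or $z$ by a positive function.

A *pattern* $\omega=(m_1,\dots,m_p)$ is a sequence of positive integers that either consists of one even entry, or has odd first and last entries and even intermediate entries. Put $|\omega|'=\sum(m_i-1)$ and
$$P_i(u,x)=(u-i)^{m_i}+\sum_{l=0}^{m_i-2}x_{i,l}(u-i)^l,\qquad x=(x_{i,l})\in\mathbb R^{|\omega|'}.$$
The coordinates $x_{i,l}$ are ordered lexicographically. We use two theorems of Katz.

**Density** [K2, Theorem 3.5]. *Generic fields are open and dense among traversing fields, in the $C^\infty$ topology.*

**Normal form** [K2, Lemma 3.4]; see also [K3, (2.4)]. *Near a trajectory $\gamma$ of pattern $\omega$ of a generic field, there are coordinates $(u,x,y)\in\mathbb R\times\mathbb R^{|\omega|'}\times\mathbb R^{n-|\omega|'}$ in which $v$ is a positive multiple of $\partial_u$, $\gamma=[1,p]\times\{0\}\times\{0\}$, and $Y=\{\prod_iP_i\le0\}$.*

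A compact manifold without closed components has a function without critical points. Its gradient is traversing, so generic fields exist.

In the normal form, the trajectories with $m'\ge|\omega|'$ are exactly those with $x=0$. They all have pattern $\omega$, and they form a manifold with coordinate $y$.

At the $i$-th boundary point, the covector (2) is a nonzero multiple of $dx_{i,l}$ plus a combination of the $dx_{i,l'}$ with $l'<l$. The multiple is positive for $i<p$ and negative for $i=p$. Hence the coorientation of this manifold of trajectories by $x$ does not depend on the chart. In particular, a maximal trajectory has a *sign*: it is $+1$ if $(u,x)$ is positively oriented, and $-1$ otherwise.

### Models and links

Let $|\omega|'\ge1$ and $0<\delta\le1/4$. Choose $r>0$ so small that, for $|x|\le2r$, all roots of $P_i$ lie within $\delta/2$ of $i$. Put
$$D=[1-\delta,p+\delta]\times\{|x|\le r\},\qquad E_\omega=D\cap\Big\{\prod_i P_i\le0\Big\},\qquad L_\omega=E_\omega\cap\{|x|=r\}.$$
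Orient $E_\omega$ by $(u,x)$, and orient the *link* $L_\omega$ as part of its boundary. Both carry the field $\partial_u$.

Every maximal trajectory has arbitrarily small neighbourhoods of the form $E_\omega$. They are unions of trajectories and have frontier $L_\omega$.

**Lemma 1.**

(a) *Near $L_\omega$, the set $\{\prod P_i\le0\}$ with its oriented line field is the product of $L_\omega$ with an interval.*

(b) *The field $\partial_u$ on $L_\omega$ is generic.*

(c) *$E_\omega$ is a ball with $p$ disjoint standard caps removed, and $L_\omega$ is the remaining part of the boundary sphere. Thus $L_\omega$ is a sphere minus $p$ open discs, the $i$-th of which is bounded by $\{P_i=0\}$.*

*Proof.* Put $\xi=\sum(m_i-l)x_{i,l}\,\partial/\partial x_{i,l}$.

(a) Choose $h(u)$ equal to $u-i$ for $|u-i|\le\delta$, for each $i$. The field $h(u)\partial_u+\xi$ is tangent to each hypersurface $\{P_i=0\}$ and transverse to $\{|x|=r\}$. Its flow takes oriented vertical lines to oriented vertical lines. This gives the product structure. It also shows that the link does not depend on $r$.

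(b) Fix $x$, and let $P_i$ have real roots $u_j$ of multiplicities $\mu_j$. Up to a triangular change, the corresponding covectors (2) are the functionals $Q\mapsto Q^{(l)}(u_j)$, $l\le\mu_j-2$, on polynomials of degree at most $m_i-2$. There are at most $m_i-1$ of them, so they are independent by Hermite interpolation. Different $i$ involve different variables. Thus the independence condition holds in the model, and by (a) it holds on $L_\omega$.

(c) Round the corners of $D$, which lie outside $E_\omega$. The field $\xi_i=(u-i)\partial_u+\xi$ points strictly out of $D$ and satisfies $\xi_iP_i=m_iP_i$.

If $m_i\ge2$, replace the coordinate $x_{i,0}$ by $P_i$. In coordinates centred at $(i,0)$, the field $\xi_i$ is then linear and diagonal with positive weights, and $\{P_i=0\}$ is a coordinate hyperplane. If $m_i=1$, this holds without a change of coordinates.

The flow of $\xi_i$ therefore identifies $(D,D\cap\{P_i=0\})$ with a round ball and its equatorial disc. So the sets $D\cap\{P_i\le0\}$ for $i<p$, and $D\cap\{P_p\ge0\}$, are half-balls. They are disjoint, and $E_\omega$ is the closure of their complement. The disc theorem moves them to standard caps. ∎

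### Limits of trajectories

**Lemma 2.** *Let $w$ be a nowhere zero field and $g$ a smooth function on a $d$-manifold $W$ without boundary. Let $K_0\subset K\subset W$ be compact, with $g=0$ on $K_0$, and suppose that $K$ contains no half-orbit of $w$.*

*Let $w_j\to w$ and $g_j\to g$ smoothly. Suppose that $0$ is a regular value of $g_j$ and that $Y_j=\{g_j\ge0\}$ is compact. Suppose that $Y_j$ is eventually contained in each neighbourhood of $K$, and $\partial Y_j$ in each neighbourhood of $K_0$. Then:*

(a) *$w_j$ is traversing on $Y_j$ for large $j$.*

(b) *Every sequence of trajectories $\gamma_j\subset Y_j$ has a subsequence converging to an orbit segment $\gamma\subset K$, with*
$$m'(\gamma_j)\le\sum_{a\in\gamma\cap K_0}(\operatorname{ord}_a g-1).$$
*Here the order is taken along the orbit of $w$.*

(c) *Suppose that, near a maximal trajectory $\gamma$ of a generic field on a domain $Y\subset W$, the field is $w$ and $g$ is a defining function of $Y$. Then for large $j$ a fixed small neighbourhood of $\gamma$ contains exactly one trajectory of $(Y_j,w_j)$ with $m'\ge n$. It has the pattern and the sign of $\gamma$.*

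*Proof.* Orbit segments in $Y_j$ of unbounded duration would give, in the limit, a half-orbit in $K$. So the durations are bounded for large $j$. This proves (a) and the convergence in (b).

The number $m'(\gamma_j)$ counts, with multiplicity, the zeros of the derivative $w_jg_j$ along $\gamma_j$ that lie on $\partial Y_j$. These zeros accumulate only on $\gamma\cap K_0$. By Rolle's theorem, at most $\operatorname{ord}_a(wg)=\operatorname{ord}_ag-1$ of them converge to $a$. This proves (b).

For (c), use normal coordinates near $\gamma$. Make the $w_j$ vertical by coordinate changes converging to the identity. For small $x$ and large $j$, the function $g_j(\cdot,x)$ has at most $m_i$ zeros near $u=i$, counted with multiplicity, and no other zeros. The function $\partial_u^{m_i-1}g_j(\cdot,x)$ has a unique zero $u_{i,j}(x)$ near $i$. Put
$$\Phi_j(x)=\big(\partial_u^lg_j(u_{i,j}(x),x)\big)_{i,\;0\le l\le m_i-2}\in\mathbb R^n.$$
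The vertical line over $x$ contains a trajectory with $m'\ge n$ exactly when $\Phi_j(x)=0$. That trajectory then has the pattern of $\gamma$.

By (2), the limit of the $\Phi_j$ has a nondegenerate zero at $0$. So $\Phi_j$ has a unique nearby zero. The covectors (2) at this zero converge to those of $\gamma$, so the signs agree. ∎

## 3. The tangency cycle

In this section $G$ is any group and $B$ is any nonempty $G$-set. The groups $C_k(B)$, $\overline C_k(B)$ and $T_k(B)$ are defined as in §1.

A *labelled manifold* is a compact oriented manifold $Y$ with a principal $G$-bundle $\widehat Y\to Y$ and a locally constant equivariant map $\lambda:\partial\widehat Y\to B$. The labelling of $\partial\widetilde X$ by its own components will be called *tautological*.

Let $EB$ be the realization of the simplicial set whose set of $k$-simplices is $B^{k+1}$. It is contractible. The quotient $K_B=EB/G$ has cellular chain complex $\overline C_*(B)$.

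Since $G$ acts freely on $\widehat Y$, the map $\lambda$ extends to an equivariant map $\widehat Y\to EB$. The extension is unique up to equivariant homotopy relative to the boundary. It induces a map $f:(Y,\partial Y)\to(K_B,K_B^{(0)})$. For $d=\dim Y\ge2$ put
$$[Y]_B=f_*[Y,\partial Y]\in H_d(K_B,K_B^{(0)})=H_d(\overline C_*(B)).$$
A simplicial choice of extension gives the description in §1.

### The differential

Consider a pattern $\omega=(m_1,\dots,m_p)$ with labels $b_1,\dots,b_p\in B$. Replace its $i$-th entry by a block of $s_i$ copies of $b_i$, where
$$m_i=2s_i-[i=1]-[i=p].$$
Here a bracket is $1$ if the condition holds and $0$ otherwise. This identifies the orbits of labelled patterns with the generators of $T_*(B)$. The degree is $|\omega|'+1$. Simple patterns correspond to tuples all of whose blocks have length one; we call these generators *simple*.

Let $v$ be generic on a labelled $d$-manifold. Lift a trajectory $\gamma$ to $\widehat Y$ and read its multiplicities and labels. This gives a generator $[\gamma]$, the *type* of $\gamma$. Define
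$$\zeta(v)=\sum_{\gamma\text{ maximal}}\operatorname{sign}(\gamma)\,[\gamma]\in T_d(B).$$

Let $e=(\omega;b_1,\dots,b_p)$ be a generator of degree at least $2$. Let $L_e$ be the manifold $L_\omega$ with the bundle $G\times L_\omega$, in which $\{g\}\times\{P_i=0\}$ has label $gb_i$. **Define $\partial e$ to be the chain $\zeta(\partial_u)$ of $L_e$.** Put $\partial=0$ in degree $1$.

**Lemma 3.** *We have $\partial\zeta(v)=0$ for every generic field on a labelled manifold. In particular $\partial^2=0$.*

*Proof.* We may assume $d\ge2$. Remove disjoint model neighbourhoods of the maximal trajectories. In what remains, the trajectories with $m'=n-1$ form a 1-manifold, by the normal form and Lemma 1(a). It is compact by Lemma 2(b). Its boundary consists of the maximal trajectories of the links.

Orient this 1-manifold by requiring $(u,x,y)$ to be positive. The type is constant on each component. Up to a factor depending only on $d$, the sign of an endpoint is its sign in the link, when the link is oriented as the boundary of the removed neighbourhood.

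Thus the link of $\gamma$ contributes $\operatorname{sign}(\gamma)\,\partial[\gamma]$. The two ends of each arc cancel, so the contributions sum to zero. Applying this to $L_e$ gives $\partial^2e=0$. ∎

**Lemma 4.** *For $e$ of degree at least $2$, the chain $\partial e$ has one term for each way of cutting a block into two nonempty blocks, and one term for each deletion of a block of length one. The coefficients are $\pm1$ and do not depend on the labels. On simple generators, $\partial$ is the simplicial differential.*

*Proof.* We look for trajectories of $L_\omega$ with $m'=|\omega|'-1$. On the vertical line of such a trajectory, exactly one $P_i$ differs from $(u-i)^{m_i}$, and its real roots satisfy $\sum(\mu_j-1)=m_i-2$. There are two possibilities.

*Case 1: $m_i=2$ and $P_i$ has no real root.* For an intermediate entry, this deletes a block of length one. For $\omega=(2)$ it leaves no trajectory.

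*Case 2: $P_i$ has exactly two roots, both real, with multiplicities $(a,m_i-a)$.* Since the roots have mean $i$, each $a$ occurs at exactly one point of the sphere $|x|=r$. The trajectory remains connected precisely for the following parities:

- (even, even) at an intermediate entry;
- (odd, even) at the first entry, or (even, odd) at the last, when $p\ge2$;
- (odd, odd) when $p=1$.

These are exactly the cuts of a block.

For the other parities the trajectory breaks into two. One piece has reduced multiplicity $|\omega|'-1$ exactly when the other has pattern $(1,1)$. This deletes a first or last block of length one, and each such deletion occurs once.

Finally, let $e=(b_0,\dots,b_k)$ be simple. The model is oriented by $du\wedge dx_1\wedge\dots\wedge dx_{k-1}$. For $0<j<k$, the face omitting $b_j$ occurs at $x_j=r$, and contraction with $\partial_{x_j}$ gives the sign $(-1)^j$. The face omitting $b_0$ occurs at $x_1=-r$, with sign $+1$. The face omitting $b_k$ occurs at $x_{k-1}=-r$, with sign $(-1)^k$. ∎

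So the simple generators span a copy of $C_*(B)/C_0(B)$. Define
$$\operatorname{pr}:T_*(B)\to\overline C_*(B)/\overline C_0(B)$$
by sending a simple generator to its tuple and every other generator to zero. A non-simple generator has a degenerate tuple, and so does each term of its boundary. Hence $\operatorname{pr}$ is a surjective chain map.

**Proposition 5.** *The kernel of $\operatorname{pr}$ is acyclic. Thus $\operatorname{pr}$ identifies $H_d(T_*(B))$ with $H_d(\overline C_*(B))$ for $d\ge2$. Moreover, every cycle in $\overline C_d(B)$ lifts to a cycle in $T_d(B)$ containing no degenerate simple generator.*

*Proof.* The kernel is spanned by the generators whose tuple is degenerate. Filter it by the length of the tuple. The associated graded complex is a direct sum over orbits of degenerate tuples, and its differential only cuts blocks.

In one summand, fix a pair of equal adjacent entries. The generators that are cut between these entries span a subcomplex. Cutting there maps the remaining generators bijectively, up to sign, onto the generators of this subcomplex. So the summand is the mapping cone of an isomorphism, and is acyclic. The filtration is exhaustive and bounded below, so the kernel is acyclic. In particular, cycles lift to cycles.

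Let $e$ be a degenerate simple generator. Merge one pair of equal adjacent entries into a block, obtaining a generator $e'$ of the kernel. By Lemma 4, $\partial e'=\pm e$ plus non-simple generators. Adding multiples of such boundaries removes all degenerate simple generators from a lift. ∎

**Proposition 6.** *For every generic field on a labelled manifold $Y$ of dimension $d\ge2$, the cycle $\operatorname{pr}\zeta(v)$ represents $[Y]_B$.*

*Proof.* We construct an extension $F:\widehat Y\to EB$ from the flow and compute its local degrees.

Choose $z$ to equal $\pm P_i$ near the boundary points of each simple maximal trajectory, in normal coordinates. Fix a collar $\{z<\varepsilon_0\}$, and extend $\lambda$ to a locally constant function on its preimage. Let $0<\varepsilon<\varepsilon_0$.

We use the familiar description of $EB$ by step functions $(0,\varepsilon)\to B$. A point of the simplex $(b_0,\dots,b_k)$ is given by breakpoints
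$$0=s_0\le s_1\le\dots\le s_k\le s_{k+1}=\varepsilon,$$
and corresponds to the function equal to $b_j$ on $[s_j,s_{j+1})$. Its barycentric coordinates are $t_j=(s_{j+1}-s_j)/\varepsilon$.

For $q\in\widehat Y$ and $0<t<\varepsilon$, follow the trajectory backward from $q$ until the first point where $z\le t$. This point may be $q$ itself. Let $F(q)(t)$ be its label. The map $F$ is equivariant, and it agrees with $\lambda$ on the boundary.

*Continuity.* Fix $q_0$, and follow its orbit backward until just after it leaves $\widehat Y$. Divide this time interval into short closed intervals $I_0,\dots,I_k$, listed in forward order. We can arrange the following for all $q$ near $q_0$. During $I_j$, the orbit of $q$ either stays in the part of the collar with one fixed label $c_j$, or stays in $\{z>\varepsilon\}$. In the second case choose $c_j$ arbitrarily.

Let $s_j(q)$ be the minimum of $z$ along the orbit during $I_j\cup\dots\cup I_k$, truncated to $[0,\varepsilon]$. These functions are continuous, and $s_0(q)=0$. The point $F(q)$ lies in the simplex $(c_0,\dots,c_k)$ and has breakpoints $s_j(q)$. So $F$ is a continuous map to $EB$.

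*Points with at least $d$ jumps.* Suppose that $\varepsilon_i\to0$ and that the corresponding step functions $F(q_i)$ have at least $d$ jumps. Between visits to $\{z\le\varepsilon_i\}$ with different labels, a trajectory must leave the fixed collar. So any limit point $q$ of the images of the $q_i$ in $Y$ lies on a trajectory with at least $d+1$ distinct boundary points at or before $q$.

A trajectory with $p$ boundary points has $p-2\le m'\le d-1$. Hence this trajectory is simple and maximal, and $q$ is its exit point. Therefore, for small $\varepsilon$, the map $F$ takes values in the $(d-1)$-skeleton outside small neighbourhoods of these exit points.

*Local degree.* Consider such an exit point. Let the labels be $b_0,\dots,b_d$ and the normal coordinates be $(u,x_1,\dots,x_n)$. Nearby, $F$ takes values in the simplex $(b_0,\dots,b_d)$, with breakpoints
$$s_j=\min(x_j,\dots,x_n,z)\quad(1\le j\le n),\qquad s_d=z,$$
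truncated to $[0,\varepsilon]$.

If the tuple is degenerate, the image lies in the $(d-1)$-skeleton. Otherwise the preimage of the open simplex is $\{0<x_1<\dots<x_n<z<\varepsilon\}$, and it is mapped diffeomorphically. Since $dz=-du$ there,
$$\varepsilon^d\,dt_1\wedge\dots\wedge dt_d=(-1)^d\,ds_1\wedge\dots\wedge ds_d=du\wedge dx_1\wedge\dots\wedge dx_n.$$
So the local degree is the sign of the trajectory.

Thus $f$ maps $Y$ into the $d$-skeleton, and its cellular cycle is $\operatorname{pr}\zeta(v)$. ∎

Since $|\zeta(v)|\le\tau(v)$ and $|\operatorname{pr}\zeta(v)|\le\sigma(v)$, the two inequalities of Theorem A follow.

## 4. Surgery on flows

We say that an operation *preserves* a collection of maximal trajectories if it replaces them bijectively by maximal trajectories of the same types and signs.

**Lemma 7 (gluing).** *Let $v$ be generic on a labelled manifold $Y$ of dimension $d\ge2$. Let $\gamma,\gamma'$ be maximal trajectories of the same type and opposite signs. Remove disjoint model neighbourhoods $E,E'$ of them, and glue the two links by the identity in normal coordinates. The result is a labelled manifold with a generic field. The other maximal trajectories are preserved, and there are no new ones.*

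*Proof.* Use the collars of Lemma 1(a) for the gluing. The oriented line fields fit together smoothly, and we choose a positive section. The orientations fit because the signs are opposite.

Choose lifts of $\gamma$ and $\gamma'$ with identical labels. Glue the corresponding lifts of the links, and extend the gluing equivariantly. The labels then match.

Since $E$, $E'$ and their links are unions of trajectories, every trajectory of the new field is an old one. So the new field is traversing. It is generic near the seam by Lemma 1(a),(b), and it is unchanged elsewhere up to a positive factor. The only maximal trajectories in $E\cup E'$ were $\gamma$ and $\gamma'$. ∎

We next consider two operations on a labelled manifold $Y$. In each, $S$ is a disc of dimension $k\in\{1,2\}$ that meets $\partial Y$ transversally, exactly along $\partial S$.

- *Drilling.* Here $S\subset Y$, and we remove a tubular neighbourhood of $S$.
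- *Attaching.* We attach a $k$-handle with core $S$, over which the orientation and the $G$-bundle have been extended.

In both cases we assume that $\lambda$ is constant on the boundary of each lift of $S$. This is automatic for $k=2$. The labels then extend to a neighbourhood of the preimage of $\partial Y\cup S$, and so they label the new manifold.

**Lemma 8 (free modifications).** *Let $d\ge5$, and let $v$ be generic on $Y$. After either operation, the new labelled manifold carries a generic field for which all maximal trajectories of $v$ are preserved and there are no others.*

*Proof.* Extend $v$ to a nowhere zero field on an open manifold $W$ that is a neighbourhood of $K=Y\cup S$. This is possible because $k<d$.

*Step 1: general position.* After a small isotopy of $S$, keeping $\partial S$ in $\partial Y$, we may assume:

(i) $v$ is nowhere tangent to $S$;

(ii) every trajectory $\gamma\subset Y$ that meets $S$ satisfies
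$$m'(\gamma)+\#(\gamma\cap\operatorname{int}S)+2\,\#(\gamma\cap\partial S)\le n-1. \tag{3}$$

Tangency is a condition of codimension $d-k>k$, so (i) follows from jet transversality. It is an open condition.

For (ii), fix $\mu,a,b$ with $a+b\ge1$. Consider tuples of $a$ interior points and $b$ boundary points of $Y$, all distinct and lying on one trajectory with $m'=\mu$. By the normal form, these tuples form a countable union of submanifolds of dimension $n-\mu+a$ in $(\operatorname{int}Y)^a\times(\partial Y)^b$.

Tuples of $a$ interior and $b$ boundary points of $S$ form a manifold of dimension $ak+b(k-1)$. Distinct points of $S$ can be moved independently, with boundary points moving within $\partial Y$. By multijet transversality, for generic $S$ the two sets of tuples are disjoint unless
$$(n-\mu+a)+ak+b(k-1)\ge a(n+1)+bn.$$
This inequality is equivalent to
$$\mu+a+2b\le n-(a+b)(n-k-1).$$
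Since $n\ge4$ and $k\le2$, the right side is at most $n-1$. This proves (ii).

The set $K$ contains no half-orbit. Indeed, $v$ is traversing on $Y$, and by (i) an orbit segment in $K$ through a point of $S\setminus Y$ is a single point.

*Step 2: an equation for the new boundary.* Take $z$ to be a collar coordinate near $\partial Y$, for a collar in which $S$ is a product. Prolong $S$ slightly across $\partial Y$. Choose a tubular neighbourhood that is a product in the collar.

Let $\rho\ge0$ be a smooth function equal to the squared normal radius near $S$, and positive away from $S$ and its short prolongation. By (3), we may assume that $\rho>0$ on all maximal trajectories. Put $g=z\rho$, and for small $\varepsilon>0$ put
$$Y_\varepsilon=\{g\ge\varepsilon\}\quad\text{for drilling},\qquad Y_\varepsilon=\{g\ge-\varepsilon\}\quad\text{for attaching}.$$

Away from $S$, the boundary of $Y_\varepsilon$ is a parallel copy of $\partial Y$. Along $\operatorname{int}S$ it is the boundary of a thin tube. Near $\partial S$, the hyperbola $|z|\rho=\varepsilon$ rounds the corner between the two. So $Y_\varepsilon$ is the required manifold. As $\varepsilon\to0$, it accumulates only on $K$, and its boundary accumulates only on $K_0=\partial Y\cup S$.

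By (i), $\rho$ vanishes to order exactly two along the orbit through each point of $S$. Hence
$$\operatorname{ord}_ag=\begin{cases}m(a)&a\in\partial Y\setminus S,\\ 2&a\in\operatorname{int}S,\\ m(a)+2&a\in\partial S.\end{cases}\tag{4}$$

*Step 3: counting.* Let $\varepsilon_j\to0$. By Lemma 2(a), $v$ is traversing on $Y_{\varepsilon_j}$ for large $j$. By density, we can choose fields $v_j\to v$ with $v_j$ generic on $Y_{\varepsilon_j}$.

Apply Lemma 2(b) to any sequence of maximal trajectories of the $v_j$. Its limit cannot be a point of $S\setminus Y$, since (4) would give $n\le1$. So the limit lies in a trajectory $\gamma$ of $(Y,v)$.

By (4), the left side of (3) is at least $n$ for this $\gamma$. Therefore $\gamma$ misses $S$ and is maximal.

Thus, for large $j$, all maximal trajectories of $v_j$ lie near those of $v$. Lemma 2(c) gives exactly one near each, with the same pattern and sign. The labels agree because they are locally constant. ∎

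## 5. Proof of Theorem A and Corollary C

Let $X$ be connected, of dimension $d\ge5$, with its tautological labelling. We use the following observation repeatedly. Adding or removing a half-ball along the boundary does not change a labelled manifold up to isomorphism, because the change is realized by an isotopy, which lifts to the $G$-bundle.

**Lemma 9 (adding a boundary).** *Let $v$ be generic on $X$, and let $e$ be a generator of $T_{d+1}(B)$. For either choice of sign, there is a generic field $v'$ on $X$ with $\zeta(v')=\zeta(v)\pm\partial e$.*

*Proof.* Write $e=(\omega;b_1,\dots,b_p)$. The disjoint union $X\sqcup\pm L_e$ carries a generic field with the required cycle. We turn this union into $X$ using only the operations of Lemma 8.

By Lemma 1(c), $L_e$ is a $d$-sphere minus $p$ balls. Attach a 1-handle from its first boundary sphere to $\partial X$. Extend the bundle so that one lift of the handle joins $\{1\}\times L_\omega$ to the component $b_1$ of $\partial\widetilde X$. Both ends of this lift have label $b_1$, as required.

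The result is $X$ with $p-1$ interior balls removed, with the bundle induced from $\widetilde X$. For each $i=2,\dots,p$, a lift of the corresponding new boundary sphere has label $b_i$.

Join this lift to the component $b_i$ by a path. By general position, the paths project to disjoint properly embedded arcs. Drill these arcs. Each removed ball together with its tube is a half-ball along $\partial X$. So we recover $X$ with its tautological labelling. ∎

**Lemma 10 (cancellation).** *Suppose a generic field on $X$ has two maximal trajectories $\gamma,\gamma'$ of the same type and opposite signs. Then there is a generic field on $X$ for which these two are removed, the others are preserved, and there are no new ones.*

*Proof.* Let $X'$ be the manifold given by Lemma 7. It suffices to turn $X'$ into $X$ by the operations of Lemma 8. Let $b_1,\dots,b_p$ be the common labels of the chosen lifts of $\gamma$ and $\gamma'$.

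*The topology of $X'$.* By Lemma 1(c), up to rounding corners, $E$ is the union of a half-ball $H$ and $p-1$ disjoint solid tubes. The half-ball rests on $\partial X$ at the first boundary point of $\gamma$. The tubes run from its curved face to $\partial X$ at the other boundary points. Use the same decomposition of $E'$, with half-ball $H'$.

Removing $H$ and $H'$ and identifying their curved faces produces a manifold $X_1$, which is $X$ with a 1-handle attached. A lift of this handle has both feet on $b_1$. The tubes join in pairs. So $X'$ is $X_1$ with tubes around disjoint proper arcs $c_2,\dots,c_p$ removed. A lift of $c_i$ has label $b_i$ at both ends.

*Cancelling the 1-handle.* Join the two lifted feet by a path in the connected manifold $b_1$. Project this path and close it up over the handle. By general position we obtain an embedded circle in $\partial X_1$ that misses the ends of the tubes and crosses the belt sphere once, transversally.

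This circle lifts to a closed curve. Its normal bundle is trivial, since $\partial X_1$ is orientable. Attach a 2-handle to $X'$ along it. The $G$-bundle extends over the handle.

On $X_1$, this 2-handle cancels the 1-handle: their union is a ball attached to $X$ along a disc. So the result is the tautologically labelled $X$, with tubes around the arcs $c_i$ removed.

*Cancelling the tubes.* Both ends of a lift of $c_i$ have label $b_i$. Since the labelling is tautological, they lie on the same component of $\partial\widetilde X$. Since $\widetilde X$ is simply connected, $c_i$ is homotopic relative to its endpoints to an arc $c_i'\subset\partial X$.

As $d\ge5$, general position makes the $c_i'$ disjoint and embedded. It also provides disjoint embedded half-discs $\Delta_i$ bounded by $c_i\cup c_i'$, meeting $\partial X$ transversally and exactly along $c_i'$. By uniqueness of tubular neighbourhoods, we may assume that $\Delta_i$ meets its own tube in a radial strip and misses the other tubes.

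The part of $\Delta_i$ outside the tube is a properly embedded 2-disc. Drill these discs. Altogether we have then removed from $X$ a regular neighbourhood of each $\Delta_i$, which is a half-ball. So we recover $X$ with its tautological labelling. ∎

**Proof of Theorem A.** The inequalities were proved in §3. Let $d\ge5$, and let $\zeta\in T_d(B)$ be *any* cycle representing $[X]_B$.

Choose a generic field $v_0$. By Propositions 5 and 6, $\zeta-\zeta(v_0)$ is a finite sum of terms $\pm\partial e$. Repeated use of Lemma 9 gives a generic field with tangency cycle $\zeta$. Now apply Lemma 10 until no two maximal trajectories have the same type and opposite signs.

For the resulting field $v$, the number of maximal trajectories of each type is the absolute value of the corresponding coefficient of $\zeta$. In particular, $\tau(v)=|\zeta|$. Taking $\zeta$ of least norm gives $\tau(v)=\theta(X)$.

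For the second equality, take a representative of least norm in $\overline C_d(B)$, and let $\zeta$ be its lift from Proposition 5. The simple part of $\zeta$ has norm $\nu(X)$, so $\sigma(v)=\nu(X)$. ∎

**Proof of Corollary C.** Part 1 is immediate.

A map of pairs induces a homomorphism $G\to G'$ and an equivariant map $B\to B'$. These induce maps of $T_*$ and of $\overline C_*$, which are chain maps by Lemma 4 and do not increase norms. If the degree is $\pm1$, uniqueness of the equivariant map to $EB'$ shows that $[X]_B$ is sent to $\pm[X']_{B'}$. This proves part 2.

In part 3 we have $B\cong G=\pi_1M$. So $K_B$ is the classifying space of $G$, and $[X]_B$ is the image of $[M]$. This gives the first assertion.

For the second we use the standard cap product argument. Take a representative in $\overline C_d(G)$ of norm $\nu(X)$. Its cap product with any $j$-cochain lies in the span of the back $(d-j)$-faces of its simplices. This span has dimension at most $\nu(X)$. If $M$ is aspherical, Poincaré duality shows that every class of degree $d-j$ is represented in this span. ∎

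## 6. Proof of Theorem B

We use the following standard facts; see [Gr, Fr].

- A map of connected CW complexes that is an isomorphism on $\pi_1$ preserves the simplicial seminorm. On $H_*(G;\mathbb R)$, the seminorm is computed by $C_*(G)\otimes\mathbb R$.
- For $a\in H_d(G;\mathbb R)$, there is an invariant cocycle $c:G^{d+1}\to[-1,1]$ with $\langle c,a\rangle=\|a\|$.
- A degreewise bounded equivariant chain endomorphism of $\ell^\infty(G^{*+1})$ that extends the identity of $\mathbb R$ induces the identity on bounded cohomology.
- Simplicial volume is additive under connected sums in dimensions at least three. It is positive for closed hyperbolic manifolds.

The next lemma is the usual averaging argument for amenable actions.

**Lemma 11.** *Let $B$ be a $G$-set with amenable stabilizers, and let $\varphi:G\to B$ be equivariant. Let $a\in H_d(G;\mathbb R)$. If a cycle $\zeta\in\overline C_d(B)$ represents $\varphi_*a$ over $\mathbb R$, then $\|a\|\le|\zeta|$.*

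*Proof.* Choose an invariant mean on the stabilizer of one point in each orbit. Translating these gives means $\mu_b$ on $G$ with $g\mu_b=\mu_{gb}$. For a bounded cochain $c$ put
$$Ic(b_0,\dots,b_k)=\int d\mu_{b_0}(g_0)\cdots\int d\mu_{b_k}(g_k)\;c(g_0,\dots,g_k),$$
with the means applied in this fixed order. Let $J$ be $I$ followed by alternation.

Then $J$ is an equivariant chain map of norm at most one that extends the identity of $\mathbb R$. So $\varphi^*J$ induces the identity on bounded cohomology. Also, $Jc$ vanishes on degenerate tuples. Taking $c$ as in the second fact above, we get
$$\|a\|=\langle\varphi^*Jc,a\rangle=\langle Jc,\zeta\rangle\le|\zeta|.\qquad∎$$

**Proof of part 1.** Put $G=\pi_1Z$, and pull back the universal cover of $Z$ to $DX$. Let $B$ be the set of components of the preimage of $\partial X$. Its stabilizers are conjugates of the images of the boundary groups, so they are amenable.

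The two halves $X_\pm$ of $DX$ become labelled manifolds, and each carries a copy of $v$. Their equivariant maps to $EB$ agree along the boundary, so they glue. Since $EB$ is contractible, the glued map is equivariantly homotopic to the composite through $\widetilde Z\to EG\to EB$.

Let $a\in H_d(G;\mathbb R)$ be the image of $\alpha_*[DX]$. It follows that
$$\varphi_*a=[X_+]_B+[X_-]_B.$$
By Proposition 6, each summand has a representative of norm at most $\sigma(v)$. Lemma 11 gives
$$\|\alpha_*[DX]\|=\|a\|\le2\sigma(v).$$

**Proof of part 3.** Put $G=\pi_1M$, and let $B$ be the set of components of the preimage of $U$ in $\widetilde M$. This labels $X$, and the stabilizers are amenable.

The equivariant map to $EB$ extends over $\widetilde M$ by sending each component $b\in B$ to the vertex $b$. So the image of $[M]$ in $H_d(K_B)$ is $[X]_B$. Proposition 6 and Lemma 11 give $\|M\|\le\sigma(v)$.

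**Proof of part 2.** For $d=2$, take a round disc with $g\geq 2$ round holes in general position, the vertical field, and $\alpha=\mathrm{id}$. Then $\tau(v)=2g+2$ and $\|DX\|=4g-4$. The ratio tends to $1/2$.

Let $d\ge3$. Choose a closed connected oriented hyperbolic $d$-manifold $M$, and put $B=G=\pi_1M$. Fix $\varepsilon>0$. Approximate an almost minimal real fundamental cycle by a rational one and clear denominators. This gives an integer $k\ge1$ and an integral cycle
$$\zeta\in C_d(G)\subset T_d(G),\qquad [\zeta]=k[M],\qquad |\zeta|\le k(\|M\|+\varepsilon).$$

Take $k$ disjoint copies of $M$ minus a ball, labelled by $G$, with any generic field. By Propositions 5 and 6, its tangency cycle differs from $\zeta$ by a sum of terms $\pm\partial e$. Add the corresponding links $\pm L_e$ as disjoint components. Then cancel all opposite pairs by Lemma 7. Neither step requires $d\ge5$.

We obtain a labelled manifold $Y$ and a generic field $v$ with $\tau(v)=|\zeta|$ and $\zeta(v)=\zeta$. By Proposition 6, $[Y]_G=k[M]$. The complex $K_G$ has one vertex and is homotopy equivalent to $M$. So we get a map $f:(Y,\partial Y)\to(M,*)$ with $f_*[Y,\partial Y]=k[M]$.

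Let $Z=M\vee M$, which is aspherical. Define $\alpha:DY\to Z$ by mapping the two halves to the two summands by $f$. It is constant on $\partial Y$, so the amenability hypothesis holds.

The class $\alpha_*[DY]$ is the image of $k[M\#\overline M]$ under the pinch map, which is an isomorphism on $\pi_1$. Hence $\|\alpha_*[DY]\|=2k\|M\|$, and
$$\frac{\tau(v)}{\|\alpha_*[DY]\|}\le\frac{\|M\|+\varepsilon}{2\|M\|}.$$
If $Y$ is disconnected, the triangle inequality shows that one of its components satisfies the same bound. Letting $\varepsilon\to0$ completes the proof. ∎
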